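\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\com}{Com}
\DeclareMathOperator{\disc}{Disc}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\softO}{\tilde O}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\title{Precision of $p$-adic characteristic polynomials:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caruso, Roe and Vaccon determined when the characteristic polynomial of an
integral $n\times n$ $p$-adic matrix $M$ is more precise than $M$, and showed
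how to find its optimal precision in $\softO(n^3)$ operations by computing the
comatrix of $X-M$. We give a short proof of these results. The comatrix comes
from the classical Hessenberg recurrence, and division by a single scalar
replaces Smith forms, gcds and modular inverses. At finite precision the
algorithm is deterministic and applies to every matrix.
\end{abstract}

\section{Introduction}

A $p$-adic matrix $M$ held in a computer stands for a whole ball of matrices.
Anyone who needs its characteristic polynomial $\chi_M$, for instance to count
points on a curve \cite{Ked01}, must therefore ask which digits of $\chi_M$ are
constant on that ball. To first order the answer is contained in the comatrix
$\com(X-M)$. This matrix has $n^3$ coefficients, and one wants to compute it in
about that many operations while dividing as little as possible.

Our proof rests on two observations. Modulo $\chi_M$, the comatrix behaves like
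a matrix of rank one: it is the product of a column and a row, divided by their
common entry. The first observation is that in Hessenberg form we can make this
entry a \emph{constant}. Indeed, the first column and the last row meet in the
product $\delta$ of the subdiagonal entries, and each is given by a short
recurrence without division. The second is that, at precision $O(p^N)$, we can
always arrange that $\delta\neq0$, because a zero on the subdiagonal may be
replaced by $p^N$.

\subsection*{Previous contributions.}

Building on \cite{CRV14,CRV15}, Caruso, Roe and Vaccon \cite{CRV17} obtained the
following results for an integral matrix $M$ (we use the numbering of the arXiv
version). The precision of $\chi_M$ exceeds that of $M$ exactly when the
reduction of $M$ has no cyclic vector (Corollary~2.4, stated for $M$ of unit
determinant). If $\disc(\chi_M)\ne0$, then $\com(X-M)$ can be computed in
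$\softO(n^3)$ operations on average, with divisions confined to gcds and
inverses modulo $\chi_M$ (Theorem~3.11). This yields the optimal precision of
each coefficient of $\chi_M$, provided the input is precise enough
(Proposition~5.1).

The central result is Theorem~3.11. Its proof reduces $M$ to a Hessenberg
matrix $H$, and computes all of $\com(X-H)$ through reciprocal polynomials and a
Smith form over a power series ring. It then mixes rows and columns at random
until the top left entry is invertible modulo $\chi_M$, and returns to the
original basis through a rank-one factorization.

Other routes to the bound $\softO(n^3)$ are known if divisions are
unrestricted. Any polynomial matrix can be inverted by Storjohann's outer
product formula \cite{Sto15}, or deterministically by the algorithm of Zhou,
Labahn and Storjohann \cite{ZLS15}. The first $n$ powers of $M$ can be read from
a Frobenius form \cite{SW16,KS23}. Without any division, Villard \cite{Vil26}
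computes $\chi_M$ and $\com(M)$ in $O(n^\omega)$ operations. We need none of
these results.

Our ingredients are old. The rank-one congruence is the idea behind
\cite{Sto15} and \cite[Prop.~2.7]{CRV17}. The Hessenberg recurrence underlies
the methods of Hyman and La~Budde \cite{Wil65,RI11}, and Augot and Camion
\cite{AC97} exploit the link between Hessenberg forms and cyclic vectors.
Replacing a zero pivot by a negligible number is a familiar device in
floating-point computation. What we add is the way these are combined.

\subsection*{The contribution of this paper.}

We reprove the three results above from scratch, in the following stronger
forms.
\begin{enumerate}
\item Theorem~\ref{thm:criterion}: the criterion for a gain of precision, for
every integral $M$ and every $N\ge1$.
\item Theorem~\ref{thm:main}: the computation of $\com(X-M)$ in $\softO(n^3)$
operations, dividing only by one scalar once the Hessenberg form is known. The
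exact comatrix is obtained at this average cost whenever $M$ has a cyclic
vector. The comatrix at any prescribed precision is obtained deterministically
for every $M$.
\item Theorem~\ref{thm:jagged}: the optimal precision of each coefficient, with
an explicit meaning for ``precise enough''.
\end{enumerate}
The proofs involve no Smith form, no polynomial gcd or modular inverse, and no
passage to an algebraic closure. The precision lemma
\cite[Lem.~3.4]{CRV14} is replaced by the fact that a determinant is affine in
each entry. An auxiliary statement of \cite{CRV17} is bypassed and not
reproved; see Remark~\ref{rem:aux}.

\subsection*{Organization of the article.}

Section~\ref{sec:theory} proves the criterion and the rank-one congruence.
Section~\ref{sec:hess} contains the main algorithm. Section~\ref{sec:krylov},
which is not used elsewhere, recovers the $\softO(n^\omega)$ compact form of
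\cite[Thm.~4.1]{CRV17}. Section~\ref{sec:jagged} deduces the optimal precision.

\subsection*{Notation}

Let $K$ be a complete discrete valuation field, with valuation $\val$, ring of
integers $\OK$ and uniformizer $\pi$. The valuation of a matrix or vector is the
least valuation of its entries. The standard basis of column vectors is
$e_1,\dots,e_n$. The comatrix is normalized by
$A\com(A)=\com(A)A=\det A$, and for an $n\times n$ matrix $M$ we write
\[
\chi(M)=\chi_M=\sum_{k=0}^{n}a_kX^k,\qquad C=\com(X-M)=\sum_{k=0}^{n-1}B_kX^k .
\]
The $a_k$ and the entries of the $B_k$ are polynomials over $\mathbb Z$ in the
entries of $M$, so they respect congruences between integral matrices.

As in \cite{CRV17}, an arithmetic operation or the reading of a valuation has
unit cost, $\softO$ hides powers of $\log n$, and $\omega$ is a feasible
exponent for matrix multiplication. We use fast polynomial arithmetic: over any
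commutative ring, a product modulo a monic polynomial of degree $n$ takes
$\softO(n)$ ring operations, without division \cite[\S8.3, \S9.1]{GG13}.

\section{Theoretical study}\label{sec:theory}

\subsection{The differential of $\chi$}

Comparing coefficients in $(X-M)\,C=\chi_M$ gives Horner's recurrence
\begin{equation}\label{eq:horner}
B_{n-1}=I,\qquad B_{k-1}=MB_k+a_kI\quad(0\le k<n),
\end{equation}
where $B_{-1}=0$. So $B_k$ is a monic polynomial in $M$ of degree $n-1-k$.

Let $E_{j,i}$ be the matrix with a single $1$ in position $(j,i)$. Expansion
along row $j$ gives
\begin{equation}\label{eq:affine}
\chi(M+tE_{j,i})=\chi_M-t\,C_{i,j}\qquad\text{for every scalar }t .
\end{equation}
The differential of $\chi$ is therefore $d\chi_M(E)=-\tr(CE)$.

\begin{lem}\label{lem:order1}
If $M\in M_n(\OK)$ and $E\in\pi^NM_n(\OK)$ with $N\ge1$, then
\[\chi(M+E)\equiv\chi_M+d\chi_M(E)\pmod{\pi^{2N}}.\]
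\end{lem}

\begin{proof}
Add the entries of $E$ to $M$ one at a time and apply \eqref{eq:affine}. At each
stage $t$ is divisible by $\pi^N$, and the current comatrix is congruent to $C$
modulo $\pi^N$.
\end{proof}

\subsection{Cyclic vectors}

A vector $v$ is \emph{cyclic} for $M$ if $T_v=(v,Mv,\dots,M^{n-1}v)$ is
invertible. In that case $T_v^{-1}MT_v$ is the companion matrix $\mathscr C$,
which has ones on the subdiagonal and last column $-(a_0,\dots,a_{n-1})^t$.

\begin{lem}\label{lem:cyclic}
Over any field, the following are equivalent:
\emph{(i)}~$M$ has a cyclic vector;
\emph{(ii)}~$B_0,\dots,B_{n-1}$ are linearly independent;
\emph{(iii)}~$d\chi_M$ maps onto the polynomials of degree less than~$n$.
\end{lem}

\begin{proof}
A cyclic vector exists if and only if the minimal polynomial has degree $n$
\cite[\S7.1--7.2]{HK71}, that is, if and only if $I,M,\dots,M^{n-1}$ are
independent. By \eqref{eq:horner}, these matrices have the same span as the
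$B_k$. Finally, the coordinates of $d\chi_M$ are the forms
$E\mapsto-\tr(B_kE)$, and the trace pairing is nondegenerate.
\end{proof}

Let $\Lambda$ be the lattice of polynomials over $\OK$ of degree less than $n$.

\begin{theo}\label{thm:criterion}
Let $M\in M_n(\OK)$ and $N\ge1$. If $M\bmod\pi$ has a cyclic vector, then
\[
d\chi_M(M_n(\OK))=\Lambda\quad\text{and}\quad
\chi\big(M+\pi^NM_n(\OK)\big)=\chi_M+\pi^N\Lambda .
\]
Otherwise there is a lattice $\Lambda'\subsetneq\Lambda$ such that the two left
hand sides are contained in $\Lambda'$ and in $\chi_M+\pi^N\Lambda'$
respectively.
\end{theo}

\begin{proof}
In the first case the inclusions $\subset$ hold by integrality. Lift a cyclic
vector to $v\in\OK^n$. Then $T_v\in\GL_n(\OK)$, and after conjugating by $T_v$
we may assume $M=\mathscr C$. Subtracting the coefficients of any $f\in\Lambda$
from the last column adds exactly $f$ to $\chi_M$. This gives both equalities.

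In the second case, Lemma~\ref{lem:cyclic} gives a relation
$\sum c_kB_k\equiv0\pmod\pi$ with $c_k\in\OK$ not all divisible by $\pi$. Set
\[
\Lambda'=\Big\{\sum f_kX^k\in\Lambda\ :\ \sum c_kf_k\equiv0\pmod\pi\Big\}.
\]
This proper sublattice contains $\pi\Lambda$, and it contains $\tr(CE)$ for
every integral $E$. We conclude by Lemma~\ref{lem:order1}, since
$\pi^{2N}\Lambda\subset\pi^N\Lambda'$.
\end{proof}

The criterion is tested as in \cite{CRV17}. The Frobenius form of $M\bmod\pi$
can be computed in $\softO(n^\omega)$ residue field operations \cite{Sto01}, and
one checks whether it has a single block.

Fix a set $S$ of $2n$ elements of $\OK$. By a \emph{random vector} we mean
$(1,v_2,\dots,v_n)^t$, with the $v_i$ independent and uniform in $S$.

\begin{lem}\label{lem:random}
If $M\in M_n(K)$ has a cyclic vector, then a random vector is cyclic with
probability at least $1/2$.
\end{lem}

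\begin{proof}
The polynomial $\det T_v$ is nonzero and homogeneous of degree $n$ in $v$, so it
stays nonzero when $v_1=1$. By the Schwartz--Zippel lemma
\cite[Lem.~6.44]{GG13}, a nonzero polynomial of degree at most $n$ vanishes on at
most a fraction $n/|S|$ of $S^{n-1}$.
\end{proof}

\subsection{The rank-one congruence}

\begin{prop}\label{prop:rankone}
Let $M\in M_n(K)$, $v\in K^n$ and $\delta\in K$. If $z=(z_1,\dots,z_n)$ is a row
of polynomials with $z_j(M)\,v=\delta e_j$ for all $j$, then
\[\delta\,C\equiv(Cv)\,z\pmod{\chi_M}.\]
\end{prop}

\begin{proof}
Since $C\,(X-M)=\chi_M$, we have $CM\equiv XC$, and hence
$Cf(M)\equiv f(X)\,C$ for every polynomial $f$. Thus
$\delta\,Ce_j=Cz_j(M)\,v\equiv z_j\,Cv$.
\end{proof}

\section{Differential via the Hessenberg recurrence}\label{sec:hess}

\subsection{Hessenberg form}

A matrix $H$ is \emph{Hessenberg} if $H_{i,j}=0$ for $i>j+1$. We start with the
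textbook reduction, which is also the first step in \cite{CRV17}.

\begin{lem}\label{lem:hess}
Let $M\in M_n(\OK)$, and let $v\in\OK^n$ have first coordinate $1$. In $O(n^3)$
operations in $\OK$ one can compute $P\in\GL_n(\OK)$, its inverse and
$H=P^{-1}MP$, such that $Pe_1=v$ and $H$ is Hessenberg.
\end{lem}

\begin{proof}
Start from $P=(v,e_2,\dots,e_n)$ and treat the columns $j=1,\dots,n-2$ of $H$ in
turn. Conjugate by a transposition of indices greater than $j$, so that
$H_{j+1,j}$ has least valuation among the $H_{i,j}$ with $i>j$. For each $i>j+1$
with $H_{i,j}\neq0$, put $q=H_{i,j}/H_{j+1,j}\in\OK$, subtract $q$ times row
$j+1$ from row $i$, and add $q$ times column $i$ to column $j+1$. These
conjugations fix $e_1$ and preserve the zeros already created. There are
$O(n^2)$ of them, and each costs $O(n)$, including the updates of $P$ and
$P^{-1}$.
\end{proof}

The integral quotients $q$ cause no loss of precision (see
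Remark~\ref{rem:digits}), and they are not counted as divisions in
\cite[Thm.~3.11]{CRV17}.

\subsection{The comatrix of $X-H$}

Let $H$ be Hessenberg, with subdiagonal entries $h_j=H_{j+1,j}$, and put
$\delta=h_1\cdots h_{n-1}$. Empty products equal $1$. Define $p_0=1$ and, for
$1\le j\le n$,
\begin{equation}\label{eq:rec}
p_j=Xp_{j-1}-\sum_{i=1}^{j}H_{i,j}\,h_i\cdots h_{j-1}\,p_{i-1},
\qquad z_j=h_j\cdots h_{n-1}\,p_{j-1}.
\end{equation}
Each $p_j$ is monic of degree $j$. Let $z$ be the row $(z_1,\dots,z_n)$ and let
$w$ be the first column of $\com(X-H)$.

\begin{prop}\label{prop:hess}
If $\delta\ne0$, then $\chi_H=p_n$ and
$\delta\com(X-H)\equiv w\,z\pmod{p_n}$.
\end{prop}

\begin{proof}
Set $h_n=0$ and $e_{n+1}=0$. We claim that
$p_j(H)\,e_1=h_1\cdots h_j\,e_{j+1}$ for $0\le j\le n$. This is clear for $j=0$,
and by induction \eqref{eq:rec} gives
\[
p_j(H)\,e_1=h_1\cdots h_{j-1}\Big(He_j-\sum_{i=1}^{j}H_{i,j}\,e_i\Big)
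=h_1\cdots h_j\,e_{j+1}.
\]
Hence $z_j(H)\,e_1=\delta e_j$ for all $j$, so $e_1$ is cyclic. Also
$p_n(H)\,e_1=0=\chi_H(H)\,e_1$. Since $p_n-\chi_H$ has degree less than $n$, it
must be zero. Now apply Proposition~\ref{prop:rankone} to $H$ and $e_1$.
\end{proof}

\subsection{The comatrix of $X-M$}

To return to the original basis, we only need to transform the two vectors $w$
and $z$.

\medskip
\noindent\begin{minipage}{\linewidth}
\noindent\hrulefill

\noindent{\bf Algorithm 1:} {\tt Comatrix of $X-M$}

\noindent{\bf Input:} $M\in M_n(\OK)$, a vector $v\in\OK^n$ with first
coordinate $1$, and $\varepsilon\in\OK$.

\smallskip
\noindent 1.\ Compute $P$, $P^{-1}$ and $H$ by Lemma~\ref{lem:hess}.

\noindent 2.\ Replace each zero on the subdiagonal of $H$ by $\varepsilon$.
Compute $\delta$. {\bf If} $\delta=0$, {\bf fail}.

\noindent 3.\ Compute $p_n=\chi_H$ and $z$ by \eqref{eq:rec}.

\noindent 4.\ Compute $w$ by running \eqref{eq:horner} for $H$ on the first
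column only.

\noindent 5.\ Compute $R:=(Pw)\,(zP^{-1})\bmod p_n$.

\noindent 6.\ {\bf Return} $R/\delta$.

\vspace{-1ex}\noindent\hrulefill
\end{minipage}
\medskip

\begin{theo}\label{thm:main}
Let $M\in M_n(\OK)$. Algorithm~1 performs $\softO(n^3)$ operations in $\OK$.
After Step~1, its only divisions are exact divisions by the scalar $\delta$.
\begin{enumerate}[(i)]
\item Let $N\ge1$. With $v=e_1$ and $\varepsilon=\pi^N$, the algorithm never
fails, and its output is congruent to $\com(X-M)$ modulo $\pi^N$.
\item Suppose that $M$ has a cyclic vector, as it does when
$\disc(\chi_M)\ne0$. With a random vector $v$ and $\varepsilon=0$, the algorithm
fails with probability at most $1/2$ and otherwise returns $\com(X-M)$ exactly.
Repeating it until success costs $\softO(n^3)$ operations on average.
\end{enumerate}
\end{theo}

\begin{proof}
Step~3 forms $n$ linear combinations of $O(n)$ polynomials of degree at most
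$n$, and Step~4 performs $n-1$ matrix-vector products. Each of $Pw$ and
$zP^{-1}$ amounts to one product of $n\times n$ scalar matrices. All of this
costs $O(n^3)$. Each of the $n^2$ entries of $R$ is then one product modulo the
monic polynomial $p_n$, at a cost of $\softO(n)$. Steps 2 to 5 involve no
division.

Let $M'=PHP^{-1}$, with $H$ as it stands after Step~2. Since $P\in\GL_n(\OK)$,
we have $M'\in M+\varepsilon M_n(\OK)$. If $\delta\neq0$,
Proposition~\ref{prop:hess} gives
\[
R=\delta\,P\com(X-H)\,P^{-1}=\delta\com(X-M'),
\]
because the two sides are congruent modulo $p_n$ and have degree less than $n$.
So the output is $\com(X-M')$. This proves (i), where $\delta\neq0$ by
construction.

In (ii) we have $M'=M$. If the algorithm fails, then $h_j=0$ for some $j<n$, and
$H$ preserves the span of $e_1,\dots,e_j$. Then $v=Pe_1$ is not cyclic for $M$,
which has probability at most $1/2$ by Lemma~\ref{lem:random}.
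\end{proof}

Part (ii) contains \cite[Thm.~3.11]{CRV17}: the only inverse modulo $\chi_M$
that remains is the inverse of a constant.

\begin{rem}\label{rem:digits}
In (i) the working precision is explicit. Step~1 may be run modulo $\pi^N$,
treating multiples of $\pi^N$ as zero and using any $q\in\OK$ with
$qH_{j+1,j}\equiv H_{i,j}$. Indeed, the proof only needs $P\in\GL_n(\OK)$ and a
Hessenberg matrix $H\equiv P^{-1}MP\pmod{\pi^N}$. After Step~2 we then have
$\val\delta\le(n-1)N$. Regard $H$ and the multipliers $q$ as exact. The matrices
$P$, $P^{-1}$ and $R$ are obtained from them by ring operations, and it is
enough to compute them modulo $\pi^{N+\val\delta}$. No further digit of $M$ is
needed.
\end{rem}

\begin{rem}\label{rem:aux}
An intermediate result, \cite[Thm.~3.9]{CRV17}, asserts that for a Hessenberg
matrix $H$ one can compute $\com(X-H)$ in $\softO(n^3)$ operations with no
division and no extra working digits. We neither use nor recover this assertion.
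We were also unable to follow its proof in the arXiv version. The algorithm
there factors $1-XH$ as a product $PQ$ of triangular matrices, and the cost
analysis covers the product $PQ$, whereas the comatrix requires
$Q^{-1}P^{-1}$.
\end{rem}

\section{Differential via a Krylov basis}\label{sec:krylov}

If divisions are unrestricted, Proposition~\ref{prop:rankone} also gives the
compact form of \cite[Prop.~2.7 and Thm.~4.1]{CRV17}. We use a Krylov basis, as
is done there, but we need only one, and the scaling polynomial $\alpha$ of that
paper becomes $1$. Put $V=(1,X,\dots,X^{n-1})$.

\begin{theo}
Let $M\in M_n(K)$ with $d\chi_M$ surjective. In $\softO(n^\omega)$ operations in
$K$ on average, one can compute $\chi_M$ and $P,Q\in\GL_n(K)$ such that
$P^{-1}MP=Q^{-1}M^tQ=\mathscr C^t$ and
\[\com(X-M)\equiv PV^t\cdot VQ^t\pmod{\chi_M}.\]
\end{theo}

\begin{proof}
By Lemmas~\ref{lem:cyclic} and~\ref{lem:random}, a random vector $v$ is cyclic
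with probability at least $1/2$. Repeated squaring gives $T_v$ and $M^nv$ in
$O(\log n)$ matrix products \cite{KG85}. In $\softO(n^\omega)$ operations we
either invert $T_v$ or find that it is singular \cite{BH74}, in which case we
draw $v$ again. Then $(a_0,\dots,a_{n-1})^t=-T_v^{-1}M^nv$.

Take $Q^t=T_v^{-1}$ and $P=(B_0v,\dots,B_{n-1}v)$. By \eqref{eq:horner},
$P=T_v\cdot(a_{i+j+1})_{0\le i,j<n}$, where $a_k=0$ for $k>n$, and the second
factor has determinant $\pm1$. Equation~\eqref{eq:horner} also gives
$MP=P\mathscr C^t$, while transposing $T_v^{-1}MT_v=\mathscr C$ gives the
relation for $Q$. Finally $Cv=PV^t$, and the row $z=VT_v^{-1}$ satisfies
$z_j(M)\,v=e_j$. So Proposition~\ref{prop:rankone} applies with $\delta=1$.
\end{proof}

\section{Optimal precision of the coefficients}\label{sec:jagged}

Let $M\in M_n(\OK)$ be given at \emph{jagged} precision. This means that $M$
stands for all matrices $M+E$ with $\val E_{i,j}\ge N_{i,j}$, where the
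$N_{i,j}$ are positive integers and $E_{i,j}$ now denotes the $(i,j)$ entry of
$E$. We call such an $E$ \emph{admissible}. Put
\[
N=\min_{i,j}N_{i,j},\qquad
N'_k=\min_{i,j}\big(N_{j,i}+\val\,(B_k)_{i,j}\big),\qquad
\nu_k=\min(N'_k,2N).
\]
The number $N'_k$ is the precision assigned to $a_k$ in \cite[\S5.1]{CRV17}.

\begin{theo}\label{thm:jagged}
For every admissible $E$ and every $k<n$, the coefficient of $X^k$ in
$\chi(M+E)$ lies in $a_k+\pi^{\nu_k}\OK$. If $N'_k\le2N$, then every element of
this ball occurs, so the optimal precision of $a_k$ is $O(\pi^{N'_k})$. All the
$\nu_k$ can be computed deterministically in $\softO(n^3)$ operations in $\OK$
and $O(n^3)$ operations on integers.
\end{theo}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:order1}. For the second, choose
$(i,j)$ attaining the minimum in $N'_k$, and let $t$ range over
$\pi^{N_{j,i}}\OK$ in \eqref{eq:affine}. For the third, note that an entry of
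$B_k$ of valuation at least $N$ contributes a term at least $2N$ to that
minimum. Hence $\nu_k$ depends only on $C\bmod\pi^N$, which
Theorem~\ref{thm:main}(i) provides.
\end{proof}

\begin{rem}
If all $N_{i,j}\le N+r$, then $N'_k\le2N$ as soon as $N\ge r+\val B_k$. This
covers \cite[Prop.~5.1]{CRV17}, because the precision lemma invoked there
requires $B_k\ne0$, a fixed bound $r$, and $N$ large. Some such hypothesis is
necessary. Take $M=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
with $N_{2,1}=3N$ and the other $N_{i,j}$ equal to $N$. Then $N'_0=3N$, but
$\det(M+\pi^NI)=\pi^{2N}$.
\end{rem}

\begin{ex}
Let $M=\pi M_0$, where $M_0$ is integral and has a cyclic vector modulo $\pi$,
and let all $N_{i,j}=N\ge n-1$. Since $B_k$ is homogeneous of degree $n-1-k$ in
the entries of $M$, Lemma~\ref{lem:cyclic} applied to $M_0\bmod\pi$ gives
$\val B_k=n-1-k$. The coefficient $a_k$ therefore gains exactly $n-1-k$ digits.
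\end{ex}

\begin{thebibliography}{99}

\bibitem{AC97} D.~Augot and P.~Camion.
On the computation of minimal polynomials, cyclic vectors, and Frobenius forms.
\emph{Linear Algebra Appl.} 260 (1997), 61--94.

\bibitem{BH74} J.~Bunch and J.~Hopcroft.
Triangular factorization and inversion by fast matrix multiplication.
\emph{Math. Comp.} 28 (1974), 231--236.

\bibitem{CRV14} X.~Caruso, D.~Roe and T.~Vaccon.
Tracking $p$-adic precision.
\emph{LMS J. Comput. Math.} 17 (2014), 274--294.

\bibitem{CRV15} X.~Caruso, D.~Roe and T.~Vaccon.
$p$-adic stability in linear algebra.
\emph{Proc. ISSAC 2015}. arXiv:1506.05644.

\bibitem{CRV17} X.~Caruso, D.~Roe and T.~Vaccon.
Characteristic polynomials of $p$-adic matrices.
\emph{Proc. ISSAC 2017}. arXiv:1702.01653.

\bibitem{GG13} J.~von zur Gathen and J.~Gerhard.
\emph{Modern Computer Algebra}, 3rd edition. Cambridge University Press, 2013.

\bibitem{HK71} K.~Hoffman and R.~Kunze.
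\emph{Linear Algebra}, 2nd edition. Prentice-Hall, 1971.

\bibitem{KS23} A.~Karczmarz and P.~Sankowski.
Sensitivity and dynamic distance oracles via generic matrices and Frobenius
form. arXiv:2308.08870, 2023.

\bibitem{Ked01} K.~Kedlaya.
Counting points on hyperelliptic curves using Monsky--Washnitzer cohomology.
\emph{J. Ramanujan Math. Soc.} 16 (2001), 323--338.

\bibitem{KG85} W.~Keller-Gehrig.
Fast algorithms for the characteristic polynomial.
\emph{Theoret. Comput. Sci.} 36 (1985), 309--317.

\bibitem{RI11} R.~Rehman and I.~Ipsen.
La Budde's method for computing characteristic polynomials.
arXiv:1104.3769, 2011.

\bibitem{SW16} P.~Sankowski and K.~W\k{e}grzycki.
Improved distance queries and cycle counting by Frobenius normal form.
arXiv:1611.03789, 2016.

\bibitem{Sto01} A.~Storjohann.
Deterministic computation of the Frobenius form.
\emph{Proc. FOCS 2001}.

\bibitem{Sto15} A.~Storjohann.
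On the complexity of inverting integer and polynomial matrices.
\emph{Comput. Complexity} 24 (2015).

\bibitem{Vil26} G.~Villard.
On computing the determinant over a ring.
arXiv:2611.07786, 2026.

\bibitem{Wil65} J.~H.~Wilkinson.
\emph{The Algebraic Eigenvalue Problem}. Clarendon Press, 1965.

\bibitem{ZLS15} W.~Zhou, G.~Labahn and A.~Storjohann.
A deterministic algorithm for inverting a polynomial matrix.
\emph{J. Complexity} 31 (2015).

\end{thebibliography}

\end{document}
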